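\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{quest}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{The threshold for piercing multitrack convex bodies with one point per track}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $t$ disjoint copies of $\R^d$, called tracks. A $(t,d)$-body consists of one convex set in each track; for $d=1$ it is a $t$-interval. A family of such bodies is weakly intersecting if it can be pierced using one point per track. We determine, up to the constant in the exponent, how much $k$-wise intersection forces this. For fixed $d$ and large $k$, a finite family is weakly intersecting as soon as any $k$ members meet on more than $k^{-k/(20d)}t$ tracks, whereas $(10k)^{-2k}t$ tracks do not suffice even for intervals. The first statement also holds in colorful form. It lowers the Helly number of Kaiser and Rabinovich from $O(\log^d t)$ to $O(\log t/\log\log t)$ in every fixed dimension. The second statement answers their question on $k$-wise intersecting $t$-intervals in the negative for every $k$. For chordal colorings of complete graphs, we reduce the uncovered fraction $2/(k+1)$ in a theorem of Bar\'at, Gy\'arf\'as and S\'ark\"ozy to $\exp(-k^{\Omega(k)})$. We also prove a logarithmic Helly theorem for induced $C_4$-free colorings.
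\end{abstract}

\section{Introduction, results}

\subsection{$t$-intervals and $(t,d)$-bodies}

Fix $t$ disjoint copies of $\R^d$ and call them \emph{tracks}. A \emph{$(t,d)$-body} is a sequence $F=(F_1,\dots,F_t)$, where $F_i$ is a convex, possibly empty, subset of the $i$-th track. If $d=1$ and the components are closed intervals, then $F$ is a \emph{$t$-interval}. Some bodies \emph{meet on track $i$} if their $i$-th components have a common point. All families in this paper are finite, and when we speak of $k$ members we allow repetitions. A family is \emph{$k$-wise intersecting} if any $k$ members meet on some track. It is \emph{weakly intersecting} if there are points $z_1,\dots,z_t$ such that every member $F$ satisfies $z_i\in F_i$ for some $i$.

The piercing of $t$-intervals goes back to a problem of Gallai. Gy\'arf\'as and Lehel \cite{GL} showed that pairwise intersecting families have bounded piercing number, and the topological method of Tardos \cite{T} and Kaiser \cite{K} gives a bound quadratic in $t$. Kaiser and Rabinovich \cite{KR} studied when a single point in each track is enough. Let $h(t,d)$ be the least $k$ such that every $k$-wise intersecting family of $(t,d)$-bodies is weakly intersecting. Helly's theorem says that $h(1,d)=d+1$, and it is proved in \cite{KR} that
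\begin{equation}\label{krbound}
h(t,d)\le\bigl(\lfloor\log_2(t+1)\rfloor+1\bigr)^d .
\end{equation}
Recently Mart\'{\i}nez-Sandoval and Olvera-Sampieri \cite{MO} obtained a colorful version of (\ref{krbound}) with $(\lfloor\log_2t\rfloor+2)^d$ families, and Keller \cite{Ke1} used (\ref{krbound}) to find exact Hadwiger--Debrunner numbers. For intervals, the best lower bound recorded in \cite{BGS,MO} is $3$. The following question, which motivated the paper of Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{BGS}, asks whether the dependence on $t$ is needed.

\begin{quest}[Kaiser, Rabinovich]\label{krq}
For $k\ge3$, must $k$-wise intersecting $t$-intervals be weakly intersecting?
\end{quest}

A second theorem of \cite{KR} strengthens pairwise intersection in another direction: $t$-intervals are weakly intersecting if any two of them meet on at least half of the tracks. We treat the two directions together, and ask on what fraction of the tracks any $k$ members have to meet in order to force weak intersection. Our main result is that in every dimension the answer is $k^{-\Theta(k)}$. The positive half holds in colorful form.

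\begin{theorem}\label{main}
For every $d\ge1$ there is a $k_0(d)$ such that the following holds for all $k\ge k_0(d)$ and all $t$. Let $H_1,\dots,H_k$ be families of $(t,d)$-bodies, none of them weakly intersecting. Then there are $F^1\in H_1,\dots,F^k\in H_k$ that meet on at most $k^{-k/(20d)}\,t$ tracks.
\end{theorem}

This is best possible apart from the constant in the exponent.

\begin{theorem}\label{constr}
For every $k\ge2$ there are a $t\le k^{O(k^3)}$ and a family of $t$-intervals that is not weakly intersecting, although any $k$ of its members meet on at least $(10k)^{-2k}\,t$ tracks.
\end{theorem}

In particular, the answer to Question \ref{krq} is negative for every $k$. At the same time, the Helly number is sublogarithmic in every dimension.

\begin{corollary}\label{helly}
There is an absolute constant $c>0$ such that for fixed $d$ and $t\to\infty$,
$$c\left(\frac{\log t}{\log\log t}\right)^{1/3}\le h(t,d)\le(20d+o(1))\frac{\log t}{\log\log t}.$$
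The upper bound also holds for the number of families in the colorful version.
\end{corollary}

For intervals, the proofs in \cite{KR,MO} find members avoiding one common sequence of points, and record only on which side of these points they lie. This gains a factor of $2$ for each member, and the underlying estimate for sign vectors is sharp \cite{MO}. To gain a power of $k$ for each member, we let every member avoid its own random sequence, and couple these choices track by track.

If the components of a member all lie on one line, a piercing point can be avoided by cutting a small hole around it. Keller \cite{Ke2} obtained sharp lower bounds for that model in this way. Holes are not available when each track carries a single interval, and Theorem \ref{constr} needs a different construction.

\subsection{Strong covers by monochromatic cliques}

We use the terminology of \cite{BGS}. A \emph{$(t,k)$-coloring} of $K_n$ is a sequence of graphs $G_1,\dots,G_t$ on its vertex set, the colors, such that every set of at most $k$ vertices is a clique in some $G_i$. A \emph{strong cover} of a vertex set covers it by at most one clique of each color. The coloring is \emph{chordal}, or \emph{$C_4$-free}, if every $G_i$ is chordal, or has no induced $C_4$, respectively.

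Chordal graphs are the intersection graphs of subtrees of finite trees \cite{Ga}, and pairwise intersecting subtrees share a vertex. So a chordal $(t,k)$-coloring is a $k$-wise intersecting family of \emph{$t$-subtrees}, where the tracks are trees and the components are subtrees. We prove Theorem \ref{main} for $t$-subtrees as well, with $d=1$.

The main theorem of \cite{BGS} gives, for chordal $(t,k)$-colorings, a strong cover of all but $2n/(k+1)$ vertices. Far fewer vertices have to be left out.

\begin{theorem}\label{chordal}
Let $k$ be sufficiently large. Every chordal $(t,k)$-coloring of $K_n$ has a strong cover of all but at most
$$n\exp\left(-\tfrac12(k-2)^{(k-2)/20}\right)$$
vertices. If $t<k^{k/20}$, then it has a strong cover of all vertices.
\end{theorem}

For the widest class considered in \cite{BGS}, a simpler argument gives a logarithmic bound.

\begin{theorem}\label{cfour}
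If $k\ge240(\lfloor\log_2t\rfloor+1)$, then every $C_4$-free $(t,k)$-coloring of $K_n$ has a strong cover of all vertices.
\end{theorem}

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{constr}.}
For every choice $z$ of one point per track we construct a member $F(z)$ avoiding $z$. It gets a \emph{name}, and in each track the name selects an interval that is unlikely to contain the point of $z$. The danger is that $z$ hits the selected interval precisely on the few tracks where $k$ given members meet. Only a few names can cause this, and we choose the name of $F(z)$ so that such dependences never form a short cycle. For the moment we allow empty components. Put
$$Q=4k,\quad B=2(32k^2)^k,\quad D=4kQB,\quad \kappa=\frac1{8k^2},\quad s=\frac{2k^2QB^2}{\kappa^3}.$$

The names are the vertices of the following digraph. Such digraphs were found by Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHL}, using a theorem of Haight \cite{Ha}. We include a construction because we need a bound on the size.

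\begin{lemma}\label{digraph}
There is a digraph on a set $M$ with $\log|M|\le k^{O(k^2)}$ that has no loops and no directed cycles of length at most $k$, and in which any set of at most $s$ vertices has a common in-neighbor.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{digraph}.}
Let $N=1+s+\dots+s^k$. A vertex is a sequence $(S_0,\dots,S_k)$ of subsets of $[N]$ such that $|S_j|\le s^j$ and $S_0$ is a singleton disjoint from $S_1\cup\dots\cup S_k$. Draw an arc from $u$ to $v$ if $S_{j-1}(v)\subseteq S_j(u)$ for all $j\in[k]$. A closed walk of length $1\le j\le k$ from $u$ would give $S_0(u)\subseteq S_j(u)$, which is impossible. Given at most $s$ vertices, let $S_j$ be the union of their sets $S_{j-1}$ for $j\in[k]$. Some element of $[N]$ lies in none of these unions, and it serves as $S_0$. Finally, $|M|\le2^{(k+1)N}$ and $s=k^{O(k)}$. \qed

\medskip
\noindent\emph{The tracks.}
A \emph{labeling} gives every name $c\in M$ a \emph{role} in $[k]$, and \emph{marks} some of the pairs $(c,J)$, where $J$ is a non-empty interval of integers in $[D]$. In a random labeling the roles are uniform, each pair is marked with probability $1/Q$, and all these variables are independent. A \emph{pattern} prescribes the values of at most $2kQ$ of the variables. There are at most $(2k|M|D^2)^{2kQ}$ patterns, each of probability at least $Q^{-2kQ}$. By the Chernoff bound and the union bound, there is a multiset $\Sigma$ of $k^{O(k^2)}$ labelings in which the frequency of every pattern is within a factor $1\pm\kappa^2/8$ of its probability.

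The tracks are indexed by the sequences $\omega=(\omega_0,\dots,\omega_k)\in\Sigma^{k+1}$, so $t\le k^{O(k^3)}$. Let $\mu$ be the uniform measure on these sequences. Expectations without a subscript refer to $\mu$, and $\omega_{<l}$ denotes the prefix $(\omega_0,\dots,\omega_{l-1})$.

\medskip
\noindent\emph{The members.}
Fix a function $z:\Sigma^{k+1}\to[D]$. For $j\in[k]$ consider the conditional distribution of $z$ given $\omega_{<j}$. Scan $[D]$ from the left, and declare the current point a \emph{cut point} whenever the mass collected since the last cut point exceeds $1/Q$. There are fewer than $Q$ cut points. Removing them leaves intervals $J_{j,1},\dots,J_{j,Q}$, some possibly empty, which we call the \emph{cells of round $j$}. The cells and cut points depend only on $\omega_{<j}$. If $f_{j,q}(\omega)$ is the indicator of $z(\omega)\in J_{j,q}$, then
\begin{equation}\label{light}
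\E[f_{j,q}\mid\omega_{<j}]\le1/Q .
\end{equation}

A \emph{test} for a name $c$ is a pattern on at most $kQ$ pairs of the form $(c,J)$ whose frequency in $\Sigma$ is at least $1/B$. For $l\in[k]$, call $c$ \emph{dangerous} at the prefix $\omega_{<l}$ if there are $j\le l$, $q\in[Q]$ and a test $T$ for $c$ such that
\begin{equation}\label{danger}
\E[f_{j,q}\mid\omega_{<l},\ \omega_l\in T]>\E[f_{j,q}\mid\omega_{<l}]+\kappa .
\end{equation}

\begin{claim}\label{few}
At most $2kQB/\kappa^2$ names are dangerous at any one prefix.
\end{claim}

To see this, fix the prefix and $j,q$. Suppose that (\ref{danger}) holds for tests $T_1,\dots,T_m$ of distinct names. On $\Sigma$ define $\varphi=\frac1m\sum_u\mathbf 1_{T_u}/\Pr(T_u)$, which has mean $1$. For $u\ne v$ the tests $T_u,T_v$ involve disjoint sets of variables, and their intersection is a pattern. Hence
$$\Pr(T_u\cap T_v)\le\frac{1+\kappa^2/8}{(1-\kappa^2/8)^2}\Pr(T_u)\Pr(T_v)\le\Bigl(1+\frac{\kappa^2}2\Bigr)\Pr(T_u)\Pr(T_v),$$
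and $\operatorname{Var}\varphi\le B/m+\kappa^2/2$. Averaging (\ref{danger}) and using the Cauchy--Schwarz inequality,
$$\kappa<\E[(\varphi(\omega_l)-1)f_{j,q}\mid\omega_{<l}]\le\sqrt{\operatorname{Var}\varphi}.$$
Thus $m<2B/\kappa^2$. Summing over $j$ and $q$ proves the claim.

Let $S(z)$ consist of the names that, for some $l\in[k]$, are dangerous at more than a $\kappa/B$ fraction of the prefixes $\omega_{<l}$. By Claim \ref{few},
$$|S(z)|\le k\cdot\frac{2kQB}{\kappa^2}\cdot\frac B\kappa=s.$$
Choose a name $c(z)$ that sends an arc to every name in $S(z)$.

We define the component of $F(z)$ on track $\omega$. Let $j$ be the role of $c(z)$ in $\omega_0$. Suppose that $\omega_j$ marks $(c(z),J)$ for exactly one non-empty cell $J$ of round $j$, and that $z(\omega)\notin J$. Then the component is $\conv J$. In all other cases it is empty. By definition $F(z)$ avoids $z$. All endpoints lie in $[D]$, so piercing points can always be moved to $[D]$. Therefore the family of all $F(z)$ is not weakly intersecting.

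\medskip
\noindent\emph{Any $k$ members meet often.}
Take functions $z^1,\dots,z^k$. Their names induce an acyclic subdigraph. List the distinct ones as $b_1,\dots,b_r$ so that every arc among them goes from a larger to a smaller index. Write $c(z^a)=b_{j(a)}$. Then
\begin{equation}\label{fresh}
b_l\notin S(z^a)\qquad\text{for } j(a)\le l\le r .
\end{equation}

For $y\in[D]$ we define a probability measure $\lambda_y$ on the tracks by drawing $\omega_0,\dots,\omega_k$ in turn. Draw $\omega_0$ uniformly subject to $b_l$ having role $l$ for all $l\le r$. For $1\le l\le r$, draw $\omega_l$ uniformly subject to the following condition: for every $a$ with $j(a)=l$ and every non-empty cell $J$ of $z^a$ in round $l$, the pair $(b_l,J)$ is marked if and only if $y\in J$. Draw the remaining coordinates uniformly.

The condition on $\omega_0$ has frequency at least $k^{-k}/2$. If $m_l$ indices $a$ have $j(a)=l$, then the condition on $\omega_l$ asks for at most $m_l$ marked pairs and involves at most $m_lQ$ pairs in all. Its frequency is at least
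$$\tfrac12Q^{-m_l}(1-1/Q)^{m_lQ}\ge(8Q)^{-m_l}.$$
In particular it is a test for $b_l$. Since $\sum_lm_l=k$, we also get
\begin{equation}\label{density}
\lambda_y\le B\mu .
\end{equation}

Fix $a$ and let $j=j(a)$. Let $g$ be the indicator of the event that $y$ and $z^a(\omega)$ lie in the same cell of $z^a$ in round $j$. Once $\omega_{<j}$ is known, $g$ is either zero or one of the functions $f_{j,q}$ of $z^a$. Put $g_l=\E[g\mid\omega_0,\dots,\omega_l]$. Then $g_k=g$, and $g_{j-1}\le1/Q$ by (\ref{light}).

Let $j\le l\le r$. If $b_l$ is not dangerous for $z^a$ at $\omega_{<l}$, then $\E_{\lambda_y}[g_l\mid\omega_{<l}]\le g_{l-1}+\kappa$. By (\ref{fresh}) and (\ref{density}), the other prefixes have $\lambda_y$-measure at most $\kappa$. So $\E_{\lambda_y}g_l\le\E_{\lambda_y}g_{l-1}+2\kappa$. For $l>r$ these two expectations are equal. It follows that
$$\E_{\lambda_y}g\le\frac1Q+2k\kappa=\frac1{2k}.$$
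Thus, with $\lambda_y$-probability at least $1/2$, this event occurs for no $a$.

On each track, at most $kQ$ values of $y$ are cut points of some $z^a$ in round $j(a)$. By (\ref{density}) and averaging, there is a $y$ that is such a cut point with $\lambda_y$-probability at most $BkQ/D=1/4$. If neither of the two failures occurs, then every $F(z^a)$ contains $y$ on track $\omega$. So the $k$ members meet on a set of tracks of $\lambda_y$-measure at least $1/4$. Its $\mu$-measure is at least $1/(4B)\ge(10k)^{-2k}$.

It remains to remove the empty components. Replace every member by $t+1$ copies, and in each copy replace every empty component by a private point outside $[1,D]$. One point per track can hit at most $t$ private points. So a weak piercing of the new family would also pierce the old one. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
We treat convex sets and subtrees together. In a tree, ``convex set'' means subtree and $d=1$. In both settings a point of $\conv V$ lies in the convex hull of at most $d+1$ points of $V$. Logarithms are natural.

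For a track that is a tree, let $P_i$ be its vertex set. Otherwise let $P_i$ be a finite non-empty set containing a point of every non-empty intersection of $i$-th components of members of $H_1\cup\dots\cup H_k$. Members that meet on track $i$ then have a common point in $P_i$.

The next lemma collects the geometric facts that we use. Part (b) is the weak $\eps$-net theorem \cite{ABFK}. Part (c) is a form of the container lemma for halfspaces of Braverman, Kol, Moran and Saxena \cite{BKMS}.

\begin{lemma}\label{geom}
There is a constant $b=b(d)\ge2$ such that each $P=P_i$ has a system of subsets, called containers, with the following properties. Here $\pi$ is any probability measure on $P$, and $0<\delta,\gamma<1$.
\begin{itemize}
\item[(a)] Any $n\ge1$ containers divide $P$ into at most $bn^d$ atoms.
\item[(b)] Some set of at most $b\delta^{-(d+1)}$ points of the track meets $\conv V$ for every $V\subseteq P$ with $\pi(V)\ge\delta$.
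\item[(c)] There is a list of at most $b\gamma^{-(d+1)}$ containers with this property. If $F$ is convex and $z\notin F$, then there are a convex set $K$ and a listed container $C$ such that
$$z\notin K,\qquad F\cap P\subseteq K\cap P\subseteq C,\qquad\pi(C\setminus K)\le\gamma .$$
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{geom}.}
The empty set is always listed, so in (c) we may assume $F\cap P\neq\emptyset$.

In $\R^d$, the containers are the traces on $P$ of unions of a bounded number of open halfspaces, the bound depending only on $d$. This gives (a), and (b) is proved in \cite{ABFK}. For (c), identify the affine functions $\ell$ on $\R^d$ with points of $\R^{d+1}$. Give the hyperplane $\{\ell:\ell(y)=0\}$ the weight $\pi(y)$. By the cutting lemma \cite{CF,M}, $\R^{d+1}$ can be covered by $O_d(\gamma^{-(d+1)})$ possibly unbounded simplices, such that the interior of each is met by hyperplanes of total weight at most $\gamma$. Intersect these simplices with $[-1,1]^{d+1}$. For each resulting polytope $\Delta$, list
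$$C_\Delta=\{y\in P:\ell'(y)>0\text{ for some }\ell'\in\Delta\}.$$
It suffices to let $\ell'$ run over the $O_d(1)$ vertices of $\Delta$, so this is a container.

The functions that are positive on $F\cap P$ and negative at $z$ form a non-empty open cone. Choose such an $\ell$ in the interior of some $\Delta$, and put $K=\{\ell>0\}$ and $C=C_\Delta$. If $y\in C\setminus K$, then $\ell(y)\le0<\ell'(y)$ for some $\ell'\in\Delta$. So the hyperplane of $y$ meets the interior of $\Delta$, which proves (c).

In a tree, order the vertices by depth-first preorder, and let the containers be the cyclic intervals of this order. Then (a) is clear. There are at most $1/\delta$ disjoint subtrees of measure at least $\delta$, and for subtrees the piercing and matching numbers agree. This gives (b). For (c), divide the order into $O(1/\gamma)$ consecutive blocks, each a single vertex or of measure at most $\gamma/2$. List the cyclic intervals that are unions of blocks. Let $K$ be the component of the tree minus $z$ that contains $F$. It is a cyclic interval, and we let $C$ be the union of the blocks meeting it. \qed

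\medskip
Assume from now on that $k$ is large in terms of $d$. Put
$$\delta=k^{-1/(2d+4)},\qquad W=b\delta^{-(d+1)},\qquad\tau=\frac1{4(d+1)W},\qquad\gamma=\delta\tau,$$
$$L=b\gamma^{-(d+1)},\qquad s=\left\lceil\frac{\log(1/\delta)}\tau\right\rceil,\qquad\eps=\frac\delta{24W\log L}.$$
The proof has four steps. We first describe a random member about which we disclose very little. Next we choose an order of the tracks in which the earlier disclosures rarely keep a given point inside the next container. Then we show that $k/2$ independent members almost always have a conditional chance of at least $1/2$ not to meet on the next track. Finally we couple two such groups so that their failures are disjoint.

\medskip
\noindent\emph{Step 1: a random member.}
Let $\mathcal I=\{(i,y):i\in[t],\ y\in P_i\}$, and let $w$ be a strictly positive probability vector on $\mathcal I$. Put $w_i=\sum_yw_{i,y}$ and $\pi_i(y)=w_{i,y}/w_i$. Apply Lemma \ref{geom} to $\pi_i$. We get a set $Z_i$ of at most $W$ points and a list of at most $L$ containers.

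For $a\in[k]$, the \emph{experiment $(w,a)$} is the following. Choose $z_i\in Z_i$ uniformly and independently. Since $H_a$ is not weakly intersecting, some $F\in H_a$ has $z_i\notin F_i$ for all $i$. Lemma \ref{geom}(c) gives sets $K_i$ and $C_i$ for $F_i$ and $z_i$. We fix all these choices as functions of $(z_1,\dots,z_t)$. Independently of everything else, each track is \emph{disclosed} with probability $\eps$. The \emph{report} $R_i$ is $C_i$ if track $i$ is disclosed, and is blank otherwise. For $A\subseteq[t]$ write $R_A=(R_i)_{i\in A}$. Define
$$A(i)=\{j:w_j\ge w_i/2\},\qquad c^a_{i,y}(w)=\E\bigl[\Pr(y\in C_i\mid R_{A(i)})^s\bigr].$$

\begin{claim}\label{cost}
For every $w$ and $a$ we have $\sum_{i,y}w_{i,y}\,c^a_{i,y}(w)\le4\delta$.
\end{claim}

We first bound the mutual information between the points and the reports. The points $z_i$ are independent of each other and of the set of disclosed tracks, and each disclosed container takes at most $L$ values. The usual superadditivity inequality gives, for every $A\subseteq[t]$,
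$$\sum_{i\in A}I(z_i;R_A)\le I\bigl((z_i)_{i\in A};R_A\bigr)\le\eps|A|\log L .$$
Let $A_u=\{j:w_j>u\}$. If $u<w_i/2$, then $i\in A(i)\subseteq A_u$. Since $\int_0^\infty|A_u|\,du=1$,
\begin{equation}\label{leak}
\sum_iw_i\,I(z_i;R_{A(i)})\le2\int_0^\infty\sum_{i\in A_u}I(z_i;R_{A_u})\,du\le2\eps\log L=\frac\delta{12W}.
\end{equation}

Now fix $i$. Consider the following two sets, both determined by $R_{A(i)}$:
\begin{align*}
V&=\{y\in P_i:\Pr(y\notin K_i\mid R_{A(i)})\le2\tau\},\\
V'&=\{y\in P_i:\Pr(y\in C_i\setminus K_i\mid R_{A(i)})>\tau\}.
\end{align*}
Markov's inequality gives $\pi_i(V')\le\gamma/\tau=\delta$. For $y\notin V\cup V'$ we have
$$\Pr(y\in C_i\mid R_{A(i)})^s\le(1-\tau)^s\le\delta.$$

Suppose that $\pi_i(V)\ge\delta$. Then some $z\in Z_i$ lies in the convex hull of at most $d+1$ points of $V$. Whenever $z_i=z$, the convex set $K_i$ misses one of these points. Therefore
$$\Pr(z_i=z\mid R_{A(i)})\le2(d+1)\tau=\frac1{2W}\le\frac1{2|Z_i|}.$$
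The relative entropy of a distribution $p$ with respect to $q$ is at least $\sum_x(\sqrt{p_x}-\sqrt{q_x})^2$. So the conditional distribution of $z_i$ has relative entropy at least $(1-1/\sqrt2)^2/|Z_i|\ge1/(12W)$ with respect to the uniform one. The expectation of this relative entropy is $I(z_i;R_{A(i)})$. Consequently $\E\,\pi_i(V)\le\delta+12W\,I(z_i;R_{A(i)})$, and
$$\sum_y\pi_i(y)\,c^a_{i,y}(w)\le3\delta+12W\,I(z_i;R_{A(i)}).$$
Multiplying by $w_i$, summing, and using (\ref{leak}) proves the claim.

\medskip
\noindent\emph{Step 2: choosing the order.}
Let $c(w)=\frac1k\sum_ac^a(w)\in[0,1]^{\mathcal I}$. We want a mixture of experiments in which every coordinate of this vector is small. The minimax theorem would give one, but it could mix weights that order the tracks in incompatible ways. We use Brouwer's theorem to mix only nearby weights.

Let $\Delta$ be the simplex of probability vectors on $\mathcal I$, let $\mathbf u$ be its center, and let $\Delta'=\{(v+\mathbf u)/2:v\in\Delta\}$. By compactness there are $w^1,\dots,w^m\in\Delta'$ and a continuous partition of unity $\phi_1,\dots,\phi_m$ on $\Delta'$ such that
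\begin{equation}\label{near}
\phi_r(w)>0\quad\Longrightarrow\quad w^r/\sqrt2\le w\le\sqrt2\,w^r\ \text{ in every coordinate.}
\end{equation}
For $v\in\Delta$ put $w=(v+\mathbf u)/2$ and $g(v)=\sum_r\phi_r(w)\,c(w^r)$. By (\ref{near}) and Claim \ref{cost},
$$\langle v,g(v)\rangle\le2\langle w,g(v)\rangle\le8\sqrt2\,\delta\le12\delta .$$
The map sending $v$ to the point of $\Delta$ nearest to $v+g(v)$ is continuous, so it has a fixed point $v$. There $\langle v'-v,g(v)\rangle\le0$ for all $v'\in\Delta$. Hence every coordinate of $g(v)$ is at most $12\delta$.

Fix this $v$ and its $w$, and renumber the tracks so that $w_1\ge\dots\ge w_t$. If $j<i$ and $\phi_r(w)>0$, then $w^r_j\ge w^r_i/2$ by (\ref{near}). So for each weight $w^r$ in the mixture, $A(i)$ contains all tracks before $i$.

\emph{Process $a$} chooses an index $r^a=r$ with probability $\phi_r(w)$ and performs the experiment $(w^r,a)$. Denote its containers and reports by $C^a_i$ and $R^a_i$. Its \emph{history} before track $i$ is $\mathcal H^a_i=(r^a,R^a_1,\dots,R^a_{i-1})$. Jensen's inequality for $x\mapsto x^s$ gives
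\begin{equation}\label{uniform}
\sum_{a=1}^k\E\bigl[\Pr(y\in C^a_i\mid\mathcal H^a_i)^s\bigr]\le12\delta k\qquad\text{for all }(i,y)\in\mathcal I .
\end{equation}
Let $Y^a_i=C^a_i$ if process $a$ discloses track $i$, and let $Y^a_i=P_i$ otherwise. This set is determined by the report $R^a_i$.

\medskip
\noindent\emph{Step 3: one group of independent processes.}
Let $X\subseteq[k]$ with $|X|\ge\lfloor k/2\rfloor$, and run the processes $a\in X$ independently. Say that $X$ \emph{fails} on track $i$ if $\bigcap_{a\in X}Y^a_i\ne\emptyset$. Let $\sigma_i(X)$ be the conditional probability of this event given the histories $\mathcal H^a_i$, $a\in X$.

\begin{claim}\label{half}
For every $i$ we have $\Pr\bigl(\sigma_i(X)>1/2\bigr)\le\frac12k^{-k/(20d)}$.
\end{claim}

Fix $i$. For each $a\in X$, first draw the history $\mathcal H^a_i$. Then draw $s$ independent samples from the conditional distribution of $C^a_i$, and let $U^a$ be their intersection. The sets $U^a$ are independent, and by (\ref{uniform}),
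\begin{equation}\label{sum}
\sum_{a\in X}\Pr(y\in U^a)\le12\delta k\qquad\text{for all }y\in P_i .
\end{equation}
Let $\mathcal B$ be the event that some point lies in at least $\ell=\lceil k/3\rceil$ of the sets $U^a$.

We can generate $Y^a_i$ from the samples: with probability $\eps$ take one of them uniformly at random, and otherwise take $P_i$. Fix samples for which $\mathcal B$ does not occur. For each point, at least $|X|-\ell\ge k/7$ indices $a$ have a sample missing it. So the point lies in all $Y^a_i$ with probability at most $\exp(-\eps k/(7s))$. By our choice of parameters,
$$\frac{\eps k}s=\Omega_d\left(\frac{k\,\delta^{2d+3}}{\log^2k}\right)=\Omega_d\left(\frac{k^{1/(2d+4)}}{\log^2k}\right).$$
The samples have at most $b(ks)^d$ atoms, which is polynomial in $k$. By the union bound over the atoms, $X$ fails with probability at most $1/4$. Thus $\sigma_i(X)$ exceeds $1/4$ by at most the conditional probability of $\mathcal B$ given the histories. Markov's inequality gives
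\begin{equation}\label{markov}
\Pr\bigl(\sigma_i(X)>1/2\bigr)\le4\Pr(\mathcal B).
\end{equation}

We estimate $\Pr(\mathcal B)$ by the symmetrization of Vapnik and Chervonenkis \cite{VC}. Let $n=\lceil1/\delta\rceil$. For each $a$ generate $n$ independent copies of $U^a$, each with its own history and samples. Select one copy uniformly at random to serve as $U^a$. Call a point \emph{rare} if it lies in at most $25k$ of all the copies.

Suppose that $\mathcal B$ occurs, and choose a witness $y$ using only the selected copies. By (\ref{sum}), the expected number of unselected copies containing $y$ is at most $12\delta k(n-1)\le12k$. So $y$ is rare with conditional probability at least $1/2$. Therefore $\Pr(\mathcal B)$ is at most twice the probability that some rare point lies in at least $\ell$ selected copies.

Now fix all the copies, leaving only the selection random. Their samples have at most $b(kns)^d$ atoms. If a rare point lies in $n_a$ copies of $U^a$ for each $a$, then it lies in at least $\ell$ selected copies with probability at most
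$$\frac1{\ell!}\Bigl(\sum_a\frac{n_a}n\Bigr)^{\ell}\le\left(\frac{25ek\delta}\ell\right)^{\ell}\le(75e\delta)^{k/3}.$$
Together with (\ref{markov}), this gives
$$\Pr\bigl(\sigma_i(X)>1/2\bigr)\le8b(kns)^d(75e\delta)^{k/3}=e^{O_d(k)}\,k^{-k/(6d+12)}.$$
Since $6d+12\le18d$, the claim follows for large $k$.

\medskip
\noindent\emph{Step 4: coupling two groups.}
Split $[k]$ into sets $X$ and $X'$ of size at least $\lfloor k/2\rfloor$. Choose the indices $r^a$ independently, and then generate the reports track by track. When we reach track $i$, the histories of $X$ determine the conditional distribution that $(R^a_i)_{a\in X}$ has in independent runs. The same holds for $X'$. We draw the two vectors of reports from a coupling of these two distributions. If $\sigma_i(X)+\sigma_i(X')\le1$, we use a coupling in which $X$ and $X'$ never both fail. Otherwise we use any coupling.

Given the entire past, each group makes its next reports with the probabilities prescribed by its own histories. So each group, viewed alone, is distributed exactly as in independent runs, and Claim \ref{half} applies to it. Both groups can fail on track $i$ only if $\sigma_i(X)>1/2$ or $\sigma_i(X')>1/2$. The expected number of tracks on which both fail is therefore at most $k^{-k/(20d)}t$. Fix an outcome of positive probability with at most this many such tracks.

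For each $a$, the index and the reports of process $a$ in this outcome arise from some run of that process. The member $F^a\in H_a$ of that run satisfies $F^a_i\cap P_i\subseteq Y^a_i$ for all $i$. If $F^1,\dots,F^k$ meet on track $i$, then they share a point of $P_i$, so both groups fail there. This completes the proof. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{helly}.}
Suppose that $k\ge k_0(d)$ and $k^{k/(20d)}>t$. Then the members given by Theorem \ref{main} meet on no track. So if every choice of one member from each of $H_1,\dots,H_k$ meets on some track, then some $H_a$ is weakly intersecting. The least such $k$ is $(20d+o(1))\log t/\log\log t$. Taking all the families equal bounds $h(t,d)$.

For the lower bound, apply Theorem \ref{constr} with $k=\lfloor c(\log t/\log\log t)^{1/3}\rfloor$. For small $c$ it uses at most $t$ tracks. Regard each line as a subset of $\R^d$, and give the members empty components on the remaining tracks. \qed

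\medskip
\noindent{\bf Proof of Theorem \ref{chordal}.}
Represent the coloring by a $k$-wise intersecting family $H$ of $t$-subtrees. We may assume that $H$ is not weakly intersecting. Theorem \ref{main} then gives $t\ge k^{k/20}$, which proves the second statement.

Take two members, and let $A$ be the set of tracks on which they meet. The restriction of $H$ to $A$ is $(k-2)$-wise intersecting and not weakly intersecting. By Theorem \ref{main} again, $|A|\ge m:=(k-2)^{(k-2)/20}$.

Let $F,F'$ be independent samples from any distribution on $H$, and root the trees. If $F_i$ and $F'_i$ intersect, then one of them contains the top vertex of the other. Hence
$$m\le\sum_i\Pr(F_i\cap F'_i\ne\emptyset)\le2\sum_i\max_z\Pr(z\in F_i).$$
By the minimax theorem, there is a random sequence $(z_1,\dots,z_t)$ such that $\sum_i\Pr(z_i\in F_i)\ge m/2$ for every $F\in H$. Replace it by independent coordinates with the same marginals. Each member is then missed with probability at most $e^{-m/2}$, and the first statement follows by averaging. \qed

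\medskip
\noindent{\bf Proof of Theorem \ref{cfour}.}
We combine duality with a weak net and a fractional Helly theorem, in the spirit of Alon and Kleitman \cite{AK}. We need two known facts about a $C_4$-free graph. If its independence number is $\alpha$, then its vertices can be covered by $\binom{\alpha+1}2$ cliques (Wagon \cite{W}). If it has $N$ vertices and at least $\rho\binom N2$ edges, then it has a clique of size at least $(1-\sqrt{1-\rho})^2N$ (Holmsen \cite{Ho}).

Given any list of vertex sets, let its \emph{union graph} in color $i$ join two entries if their union is a clique of $G_i$. This graph is $C_4$-free. Indeed, from each diagonal of an induced $C_4$ we could pick two non-adjacent vertices of $G_i$, one in each set, and the four vertices would induce a $C_4$ in $G_i$.

Suppose that there is no strong cover of all vertices. For each $i$, let $\pi_i$ be a probability measure on the maximal cliques of $G_i$. Call a vertex set \emph{heavy} in color $i$ if the maximal cliques containing it have measure greater than $1/16$. The union graph of the heavy sets has independence number at most $15$. So there are cliques $Z_{i,1},\dots,Z_{i,120}$ of $G_i$ such that every heavy set lies in one of them. For each $j\le120$ choose a vertex outside $\bigcup_iZ_{i,j}$. These vertices form a set that is heavy in no color.

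By the minimax theorem, there is a list $S_1,\dots,S_N$ of sets of at most $120$ vertices, with $N\ge16$ and repetitions allowed, such that every monochromatic clique contains at most $N/16$ of them. In each color the union graph of this list has clique number at most $N/16<(1-1/\sqrt2)^2N$. So it has fewer than $\frac12\binom N2$ edges. Choose $\lfloor\log_2t\rfloor+1$ pairs from the list, independently and uniformly. With positive probability, in every color one of these pairs is a non-edge. The union of the chosen sets then has at most $k$ vertices and is a clique in no color, a contradiction. \qed

\section{Conclusion}

Theorems \ref{main} and \ref{constr} settle Question \ref{krq} and locate the threshold fraction of tracks at $k^{-\Theta(k)}$. They do not determine the order of $h(t,d)$, because the number of tracks in the construction is much larger than the reciprocal of this fraction.

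\subsection{Helly numbers}

\begin{itemize}
\item[(i)] Is $h(t,1)=\Theta(\log t/\log\log t)$? This would follow if Theorem \ref{constr} held with $t\le k^{O(k)}$. In our construction $t$ has to exceed the logarithm of the number of names, and Lemma \ref{digraph} makes that too large.

\item[(ii)] How does the exponent of the threshold depend on $d$? The factor $d$ in Theorem \ref{main} comes only from the size of weak $\eps$-nets. We do not know whether it can be replaced by an absolute constant.
\end{itemize}

\subsection{Clique covers}

\begin{itemize}
\item[(iii)] Let $u(k)$ be the supremum, over all $t$ and $n$, of the fraction of vertices that must stay uncovered in a chordal $(t,k)$-coloring. The family in Theorem \ref{constr} has at most $(t+1)D^t$ members. Together with Theorem \ref{chordal}, this places $\log\log(1/u(k))$ between $\Omega(k\log k)$ and $O(k^3\log k)$. For $k=2$, the last paragraph of the proof of Theorem \ref{chordal} applies with $m=1$. It covers $(1-e^{-1/2})n>0.39n$ vertices, compared with $n/3$ in \cite{BGS}.

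\item[(iv)] Can the bound in Theorem \ref{cfour} be made sublogarithmic? The proof of Theorem \ref{main} uses the containers of Lemma \ref{geom}, and we have no substitute for them in $C_4$-free graphs.
\end{itemize}

\end{document}
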